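\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Isometric hypersurfaces with finite bending energy]{Regularity and Rigidity of Isometric Hypersurfaces with Finite Bending Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $W^{2,2}$ isometric immersion of a smooth Riemannian $n$-manifold into $\R^{n+1}$ is smooth wherever at least one sectional curvature is positive, with interior estimates in terms of the bending energy. This includes all metrics of positive scalar curvature, in every dimension. No convexity, admissibility or graph assumption is made, and examples show that both the curvature condition and the exponent $2$ are sharp. We also extend Sacksteder's rigidity theorem for closed hypersurfaces of dimension $n\ge 3$ to the class $W^{2,2}$.
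\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns isometric immersions of a Riemannian manifold $(M^n,g)$ into $\R^{n+1}$ with finite bending energy. These are the maps $X\in W^{2,2}_{\mathrm{loc}}(M;\R^{n+1})$ that solve
\begin{equation}\label{eq:iso}
\ip{\partial_iX,\partial_jX}=g_{ij}\quad\text{almost everywhere}.
\end{equation}
Such a map has a second fundamental form $h\in L^2_{\mathrm{loc}}$, and $\int|h|^2$ is its bending energy. For $n=2$, these maps are the admissible deformations in the nonlinear bending theory of plates and shells \cite{FJMM}.

Some control on second derivatives is needed before the metric can influence the shape of $X$. By Nash \cite{Nash} and Kuiper \cite{Kuiper}, the $C^1$ solutions of \eqref{eq:iso} are uniformly dense among short immersions. On the other hand, Borisov showed that $C^{1,\alpha}$ isometric immersions of positively curved surfaces are locally convex for $\alpha>2/3$; see \cite{CDS}.

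In dimension two, Pakzad \cite{Pakzad} proved that $W^{2,2}$ isometric immersions of flat domains are $C^1$ and developable. Hornung and Vel\v{c}i\'c \cite{HV} proved that $W^{2,2}$ isometric immersions of smooth metrics with positive Gauss curvature are smooth. More recently, Newell and Nguyen \cite{NN} obtained rigidity theorems for surfaces at the fractional level $W^{1+2/3,3}$.

In higher dimensions, the flat case was treated by Liu and Pakzad \cite{LP} and, in higher codimension, by Jerrard and Pakzad \cite{JP}. Alpern, Kupferman and Maor \cite{AKM} studied curved metrics when the second fundamental form is prescribed as well. These works leave the following questions open.

\begin{problem}\label{prob}
Let $n\ge3$. Which curvature conditions on a smooth metric force its $W^{2,2}$ isometric immersions into $\R^{n+1}$ to be smooth? Are closed hypersurfaces rigid in this class?
\end{problem}

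Let $M_+$ be the open set of points at which \emph{some} sectional curvature is positive. Our main result answers the first question.

\begin{theorem}[Regularity]\label{thm:reg}
Let $(M^n,g)$ be a smooth Riemannian manifold, $n\ge3$, and let $X\in W^{2,2}_{\mathrm{loc}}(M;\R^{n+1})$ satisfy \eqref{eq:iso}. Then $X$ is smooth on $M_+$, and it is real analytic there if $g$ is. Moreover, if $V'\Subset V\Subset M_+$ are open and $\int_V|h|^2\le E$, then
\begin{equation}\label{eq:est}
\sup_{V'}|\nabla^m h|\le C(g,V',V,m,E)\qquad\text{for every } m\ge0.
\end{equation}
\end{theorem}

A nonzero curvature tensor with nonnegative scalar curvature has a positive sectional curvature. We therefore obtain:

\begin{corollary}\label{cor:scal}
If $g$ has positive scalar curvature, then every $W^{2,2}_{\mathrm{loc}}$ isometric immersion of $(M^n,g)$ into $\R^{n+1}$ is smooth. If the scalar curvature is nonnegative, then every such immersion is smooth away from the flat points of $g$.
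\end{corollary}

\begin{remark}\label{rem:curv}
The curvature condition is sharp. Among three nonzero principal curvatures, two have the same sign. So outside $M_+$, the curvature tensor of a smooth hypersurface is either zero or that of a negatively curved surface times $\R^{n-2}$. Both types allow singular immersions. For the first, take a cylinder over a plane curve with rough curvature. For the second, let $\kappa\in L^2(0,1)$ be arbitrary, and let the orthonormal frame $(T,N,B)$ and the curve $\gamma$ solve
\[
\gamma'=T,\qquad T'=\kappa N,\qquad N'=-\kappa T+B,\qquad B'=-N.
\]
Then $X(r,\theta,z)=(\gamma(\theta)+rB(\theta),z)$ is a $W^{2,2}_{\mathrm{loc}}$ isometric immersion of $dr^2+(1+r^2)d\theta^2+|dz|^2$, and $|h_{\theta\theta}|=|\kappa|\sqrt{1+r^2}$.
\end{remark}

\begin{remark}
The exponent $2$ is also sharp. In polar coordinates $(r,\theta)$ on $S^2$, the maps
\[
X_\ell(r,\theta,z)=\Big(\frac{\sin r}{\ell}\cos\ell\theta,\ \frac{\sin r}{\ell}\sin\ell\theta,\ \int_0^r\sqrt{1-\ell^{-2}\cos^2s}\,ds,\ z\Big)
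\]
immerse $S^2\times\R^{n-2}$ isometrically for $\ell=2,3,\dots$. They lie in $W^{2,p}_{\mathrm{loc}}$ for all $p<2$, and they are not $C^1$ at $r=0$. They are curved versions of the cone in \cite{LP}. At $r=\pi/2$ they are smooth and have a principal curvature of size $\ell$, so the constant in \eqref{eq:est} must depend on $E$.
\end{remark}

The second question in Problem \ref{prob} goes back to Sacksteder's theorem \cite{Sacksteder}; see also \cite{DT,FG}. It says that two smooth isometric immersions of a closed manifold of dimension $n\ge3$ into $\R^{n+1}$ have the same second fundamental form at each point, up to sign. We show that this remains true when one of them only has finite bending energy. Below, the two unit normals are determined by the same local orientation of $M$.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $M^n$ be closed and connected, $n\ge3$. Let $f:M\to\R^{n+1}$ be a $C^2$ immersion, and let $X\in W^{2,2}(M;\R^{n+1})$ induce the same metric. Put $U=\{\operatorname{rank}h_f\ge2\}$.
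\begin{enumerate}
\item[(i)] We have $h_X=\varepsilon h_f$ almost everywhere, where $\varepsilon$ takes values in $\{\pm1\}$. In particular, $X\in C^{1,1}$.
\item[(ii)] On each component of $U$, the sign $\varepsilon$ is constant and $X$ is congruent to $f$.
\item[(iii)] If $\varepsilon$ is constant on $U$, for instance if $U$ is connected, then $X$ is congruent to $f$ on $M$.
\item[(iv)] Every $C^0$-continuous path of such maps that starts at $f$ consists of maps congruent to $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
The sign can change. Suppose that $f$ contains a graph $x_{n+1}=\phi(|x|)$, $|x|<2$, with $\phi'(1)=0$ and $\phi''(1)\ne0$. Reflecting the part $|x|<1$ in the hyperplane $x_{n+1}=\phi(1)$ gives an isometric immersion that is $C^{1,1}$ but not $C^2$.
\end{remark}

We next compare Theorem \ref{thm:reg} with the classical theory. Where $h$ has rank at least three, the Gauss equation determines it up to sign. This is the theorem of Beez and Killing \cite{DT}. The difficulty lies at points of rank two, where the Gauss equation gives no bound on $h$. No assumption is made on the set of such points; for example, it may be nowhere dense and of positive measure.

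For positive scalar curvature there are a priori estimates. Guan and Qiu \cite{GQ} proved interior curvature estimates for smooth isometric immersions. Qiu and Yan \cite{QY} proved them for admissible graphs of constant positive scalar curvature in all dimensions. These results do not imply Corollary \ref{cor:scal}. A $W^{2,2}$ immersion is not known beforehand to be a local graph, its mean curvature might change sign from point to point, and smooth isometric approximations are not available.

The proof of Theorem \ref{thm:reg} reduces the problem to two dimensions. Near a point of $M_+$, the Gauss equation gives $n-2$ smooth vector fields, depending only on $g$, along which $dX$ is Lipschitz. It therefore suffices to prove that $dX$ is continuous on two-dimensional transversal slices. On a slice we add a multiple of a rotation to the gradient of a component of $X$, a device of \v{S}ver\'ak \cite{Sverak} and Kirchheim \cite{Kirchheim} that was also used in \cite{Pakzad}. In those works the resulting Jacobian is positive. Here it is only bounded below by an $L^2$ function, and the maximum principle is lost. We replace it by a measure estimate that controls averages on all scales between $r^{3/2}$ and $r$. Once $X$ is $C^1$, it is a local graph, and the graph function solves a Monge--Amp\`ere equation on an open family of planes. The planar theory, together with the Gauss equation, then controls the full Hessian.

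For Theorem \ref{thm:rigid}, we consider at each point the two rigid motions that carry the $1$-jet of $f$ to that of $X$. If both vary, their level sets should be rulings, which cannot exist on a closed hypersurface. In the smooth case one follows the rulings by an ordinary differential equation. We instead realize the level sets as cycles and show that their pieces lie in affine planes. This follows the approach of Fu \cite{Fu} and of Jerrard and Pakzad \cite{JP}. The latter treat maps of rank two in the class $W^{1,3}$, while our fields of motions are only in $W^{1,2}$. The Gauss equation makes up the difference, because it places the relevant $2\times2$ minors in $L^2$.

\bigskip
\noindent{\bf Organization.}
Section \ref{sec:pre} collects the structure equations, an algebraic lemma, and the planar Monge--Amp\`ere estimates. Section \ref{sec:C1} proves the continuity of $dX$, and Section \ref{sec:reg} completes the proof of Theorem \ref{thm:reg}. Section \ref{sec:slice} contains the analysis of level sets, from which Theorem \ref{thm:rigid} is deduced in Section \ref{sec:rigid}.

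\section{Preliminaries}\label{sec:pre}

Subscripts on maps denote partial derivatives in local coordinates, and repeated indices are summed. For a symmetric bilinear form $H$, we write
\[
\mi(H)_{ijkl}=H_{ik}H_{jl}-H_{il}H_{jk}
\]
for its tensor of $2\times2$ minors. Our sign convention is that $\Rm_{1212}>0$ on the round sphere.

Let $X\in W^{2,2}_{\mathrm{loc}}$ satisfy \eqref{eq:iso} for a locally Lipschitz metric $g$. Then $X$ is locally Lipschitz. Its unit normal $\nu$, the normalized cross product of $X_1,\dots,X_n$, lies in $W^{1,2}_{\mathrm{loc}}$. We put $h_{ij}=\ip{X_{ij},\nu}$.

\begin{lemma}\label{lem:gauss}
Almost everywhere,
\begin{equation}\label{eq:structure}
X_{ij}=\Gamma_{ij}^kX_k+h_{ij}\nu,\qquad \nu_i=-h_i^kX_k.
\end{equation}
The tensor $\mi(h)$ depends only on $g$. If $g$ is smooth, then
\begin{equation}\label{eq:gauss}
\mi(h)=\Rm\quad\text{almost everywhere}.
\end{equation}
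\end{lemma}

\begin{proof}
We obtain \eqref{eq:structure} by differentiating \eqref{eq:iso}, $\ip{X_j,\nu}=0$ and $|\nu|^2=1$ once. Every smooth map with $g_{ij}=\ip{X_i,X_j}$ satisfies
\[
\ip{X_{ik},X_{jl}}-\ip{X_{il},X_{jk}}=\tfrac12\big(\partial_{jk}g_{il}+\partial_{il}g_{jk}-\partial_{jl}g_{ik}-\partial_{ik}g_{jl}\big).
\]
By mollification, this holds in distributions for $W^{2,2}_{\mathrm{loc}}$ maps. By \eqref{eq:structure}, the left side equals $\mi(h)_{ijkl}+g_{pq}(\Gamma^p_{ik}\Gamma^q_{jl}-\Gamma^p_{il}\Gamma^q_{jk})$. Solving for $\mi(h)$ gives the coordinate formula for $\Rm$.
\end{proof}

The next lemma recovers a symmetric matrix from its minors and one definite $2\times2$ block.

\begin{lemma}\label{lem:algebra}
Let $H$ be a symmetric $n\times n$ matrix, and put $\mi=\mi(H)$ and $A=(H_{ij})_{i,j\le2}$. Suppose that $|\mi|\le\Lambda$ and $\mi_{1212}\ge\Lambda^{-1}$. For $3\le\alpha\le n$, define
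\begin{equation}\label{eq:Z}
Z_\alpha=e_\alpha-\frac{\mi_{\alpha212}}{\mi_{1212}}\,e_1-\frac{\mi_{1\alpha12}}{\mi_{1212}}\,e_2.
\end{equation}
Then, with $C=C(n,\Lambda)$,
\[
|H(Z_\alpha,\cdot)|\le C\qquad\text{and}\qquad |H|\le C(1+|A|).
\]
Moreover, $H=\mathcal G(A,\mi)$ for a fixed function $\mathcal G$ that is smooth on the set where $\operatorname{tr}A\ne0$ and $\mi_{1212}\neq0$.
\end{lemma}

\begin{proof}
The vectors $r_i=(H_{i1},H_{i2})$ satisfy $\det(r_i,r_j)=\mi_{ij12}$. Expressing $r_\alpha$ in the basis $r_1,r_2$ by Cramer's rule, we find
\begin{equation}\label{eq:cramer}
H(Z_\alpha,e_1)=H(Z_\alpha,e_2)=0.
\end{equation}
Hence $\mi(e_i,Z_\alpha,e_j,Z_\beta)=H_{ij}H(Z_\alpha,Z_\beta)$ for $i,j\le2$. Since $\det A\ge\Lambda^{-1}$, we have $|\operatorname{tr}A|\ge2\Lambda^{-1/2}$, and
\begin{equation}\label{eq:schur}
H(Z_\alpha,Z_\beta)=\frac{\mi(e_1,Z_\alpha,e_1,Z_\beta)+\mi(e_2,Z_\alpha,e_2,Z_\beta)}{\operatorname{tr}A}.
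\end{equation}
The block $A$ and the formulas \eqref{eq:cramer}, \eqref{eq:schur} give all entries of $H$ in the basis $e_1,e_2,Z_3,\dots,Z_n$. The assertions follow.
\end{proof}

Finally, we record what we need from the planar Monge--Amp\`ere theory.

\begin{proposition}\label{prop:MA}
Let $w\in W^{2,2}(B_1)$, $B_1\subset\R^2$, satisfy $|w|\le\Lambda$ and $\det D^2w=k$ almost everywhere, where $k$ is continuous and $\Lambda^{-1}\le k\le\Lambda$.
\begin{enumerate}
\item[(i)] For $p<\infty$, the norm $\|w\|_{W^{2,p}(B_{1/2})}$ is bounded in terms of $p$, $\Lambda$ and the modulus of continuity of $k$.
\item[(ii)] For $0<\beta<1$, the norm $\|w\|_{C^{2,\beta}(B_{1/2})}$ is bounded in terms of $\beta$, $\Lambda$ and $\|k\|_{C^\beta(B_1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \v{S}ver\'ak's theorem \cite{Sverak}, a $W^{2,2}$ function on a planar domain with $\det D^2w\ge c>0$ almost everywhere is locally convex up to a global sign. A published proof is in \cite{LMP}. So we may assume that $w$ is convex. The Hessian determinants of its mollifications converge to $k$ in $L^1_{\mathrm{loc}}$, so $w$ is an Alexandrov solution.

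A convex function of two variables whose Monge--Amp\`ere measure is at least $c\,dx$, $c>0$, is strictly convex, by a theorem of Alexandrov; see \cite{Figalli}. The convex functions with $|w|\le\Lambda$ and Monge--Amp\`ere measure between $\Lambda^{-1}dx$ and $\Lambda\,dx$ form a compact family under locally uniform convergence. Hence the sections centered in $B_{1/2}$ of some fixed height $t_0(\Lambda)>0$ lie in $B_{3/4}$. Statements (i) and (ii) are now Caffarelli's interior $W^{2,p}$ and $C^{2,\beta}$ estimates \cite{Caffarelli} in these sections.
\end{proof}

\section{Continuity of the differential}\label{sec:C1}

We begin in the plane. Functions in $W^{1,2}(\R^2)$ just fail to be continuous. For a gradient, a weak lower bound on the Jacobian is enough to restore continuity.

\begin{lemma}\label{lem:planar}
Let $w\in W^{2,2}(B_1)$, $B_1\subset\R^2$, satisfy $\det D^2w\ge-G$ almost everywhere, and suppose that
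\[
\|Dw\|_{L^\infty}+\|D^2w\|_{L^2}+\|G\|_{L^2}\le\Lambda.
\]
Then $Dw$ is continuous in $B_{1/2}$, with a modulus depending only on $\Lambda$.
\end{lemma}

\begin{proof}
Put $v=Dw$ and fix $x_0\in B_{1/2}$. In this proof $B_r=B_r(x_0)$, $v_r$ is the average of $v$ over $B_r$, and $C=C(\Lambda)$.

\medskip
\emph{Step 1. A measure estimate.}
For almost every $r<1/4$, the trace of $v$ on $\partial B_r$ is continuous and bounded by $\Lambda$. Let $\omega(r)$ be its oscillation, and let $p$ be one of its values. Let $J$ be the rotation by $\pi/2$, put $t=r^{-7/8}$, and define
\[
\Phi(x)=v(x)-p+tJ(x-x_0).
\]
Since $Dv$ is symmetric, $\det D\Phi=\det D^2w+t^2\ge t^2-G$.

Let $P$ be the nearest point projection onto the closed disc of radius $\omega(r)+tr$ about the origin, and put
\[
S=\{x\in B_r:\ |\Phi(x)|>\omega(r)+tr\}.
\]
The maps $\Phi$ and $P\circ\Phi$ lie in $W^{1,2}(B_r;\R^2)$ and have the same trace, so their Jacobians have the same integral. The Jacobians agree almost everywhere outside $S$. On $S$, the map $P\circ\Phi$ takes values in a circle and its Jacobian vanishes. Therefore $\int_S\det D\Phi=0$, and
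\[
t^2|S|\le\int_SG\le\Lambda|S|^{1/2}.
\]
It follows that $|S|\le\Lambda^2r^{7/2}$.

On $B_r\setminus S$ we have $|v-p|\le\omega(r)+2r^{1/8}$. If $r^{3/2}\le\rho\le r$, then $|S|\le Cr^{1/2}|B_\rho|$. Since $v$ is bounded, we conclude that
\begin{equation}\label{eq:averages}
|v_\rho-p|\le\omega(r)+Cr^{1/8}\qquad\text{for all }\rho\in[r^{3/2},r].
\end{equation}

\medskip
\emph{Step 2. Summation over scales.}
Let $s_0=1/4$ and $s_{j+1}=s_j^{6/5}$. Since $\omega(r)^2\le2\pi r\int_{\partial B_r}|Dv|^2$, we have
\[
\int_{s_{j+1}}^{s_j}\omega(r)^2\,\frac{dr}r\le2\pi\Lambda^2.
\]
Hence Step 1 applies to some $r\in(s_{j+1},s_j)$ with $\omega(r)\le C|\log s_j|^{-1/2}$. As $(6/5)^2<3/2$, the interval $[r^{3/2},r]$ contains $[s_{j+2},s_{j+1}]$. By \eqref{eq:averages},
\[
|v_\rho-v_{\rho'}|\le C(5/6)^{j/2}\qquad\text{for }\rho,\rho'\in[s_{j+2},s_{j+1}].
\]
These bounds are summable. So $v_\rho$ converges as $\rho\to0$, uniformly in $x_0$ and at a rate depending only on $\Lambda$. The limit equals $v$ almost everywhere. Each $v_\rho$ is a $C/\rho$-Lipschitz function of $x_0$, and the lemma follows.
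\end{proof}

We now transport this continuity off the slices.

\begin{proposition}\label{prop:C1}
In the setting of Theorem \ref{thm:reg}, let $x_0\in V$. Then $dX$ is continuous in a neighborhood of $x_0$ depending only on $g,V,x_0$, with a modulus depending only on $g,V,x_0,E$.
\end{proposition}

\begin{proof}
Choose coordinates $x=(x',x'')\in\R^2\times\R^{n-2}$ centered at $x_0$ such that $B_2'\times B_2''\Subset V$ and $\Rm_{1212}\ge c>0$ on this set. In this proof, $C$ depends only on $g$ and the chart.

\medskip
\emph{Step 1. Directions of Lipschitz continuity.}
Define vector fields $Z_3,\dots,Z_n$ by \eqref{eq:Z}, with $e_i=\partial_i$ and $\mi=\Rm$. They are smooth and do not depend on $X$. By \eqref{eq:gauss} and Lemma \ref{lem:algebra}, $|h(Z_\alpha,\cdot)|\le C$ almost everywhere. Put $v=(X_1,X_2)$. Then \eqref{eq:structure} gives
\begin{equation}\label{eq:lip}
|D(Z_\alpha X)|\le C\qquad\text{and}\qquad|Z_\alpha v|\le C.
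\end{equation}
So each $Z_\alpha X$ is Lipschitz, and it remains to treat $v$.

For small $t=(t_3,\dots,t_n)$, let $\Phi_t$ be the composition, in a fixed order, of the time-$t_\alpha$ flows of the fields $Z_\alpha$. Fix $t_0\in(0,1/8)$ such that, for $|t|\le t_0$, both $\Phi_t$ and its inverse are defined on $B_1'\times B_1''$ and move points by less than $1/8$. Flows of smooth vector fields preserve null sets. So \eqref{eq:lip} implies, for each such $t$,
\begin{equation}\label{eq:flow}
|v(\Phi_t(x))-v(x)|\le C|t|\qquad\text{for almost every }x\in B_1'\times B_1''.
\end{equation}
By the form of $Z_\alpha$, the map $\Phi_t$ sends the slice $\{x''=b\}$ into the slice $\{x''=b+t\}$. Hence $\Xi_b(x',t)=\Phi_t(x',b)$ is a diffeomorphism onto its image, and $|D\Xi_b|+|(D\Xi_b)^{-1}|\le C$.

\medskip
\emph{Step 2. Choice of a slice.}
Fix $x\in B_{1/4}'\times B_{1/4}''$ and $0<\delta<t_0/2$. By Fubini's theorem, there is $b$ with $|b-x''|<\delta$ that has the following properties:
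\begin{itemize}
\item $X(\cdot,b)\in W^{2,2}(B_1')$, its derivatives are the restrictions of those of $X$, and \eqref{eq:iso}, \eqref{eq:structure}, \eqref{eq:gauss} hold almost everywhere on the slice;
\item $\int_{B_1'}|h(x',b)|^2\,dx'\le CE\delta^{2-n}$;
\item the inequality in \eqref{eq:flow} holds at $(x',b)$ for almost every $(x',t)$.
\end{itemize}
Let $w$ be a component of $X(\cdot,b)$. By \eqref{eq:structure}, $D^2w$ is the sum of a bounded matrix and a bounded multiple of $A=(h_{ij})_{i,j\le2}$. Since $\det A=\Rm_{1212}$ is bounded,
\[
\det D^2w\ge-C(1+|h|).
\]
By Lemma \ref{lem:planar}, there is $\rho\in(0,\delta)$, depending only on $C,E,\delta$, such that $v(\cdot,b)$ oscillates by at most $\delta$ on every disc of radius $\rho$ in $B_{1/2}'$.

\medskip
\emph{Step 3. Conclusion.}
Write $x=\Xi_b(\hat x,x''-b)$, where $\hat x\in B'_{3/8}$. By Step 2, the essential oscillation of $v$ on $\Xi_b(B'_\rho(\hat x)\times B''_{2\delta})$ is at most $C\delta$. This set contains the ball of radius $\rho/C$ about $x$. Since $x$ and $\delta$ were arbitrary, $v$ is continuous with a modulus of the stated kind.
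\end{proof}

\section{Proof of interior regularity}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Fix $x_0\in\overline{V'}$. All radii, constants and moduli below depend only on $g,V,x_0,E$, and on the order of differentiation. So \eqref{eq:est} will follow by a finite covering.

\medskip
\emph{Step 1. The graph and its planar sections.}
After a rigid motion, $X(x_0)=0$ and $\nu(x_0)=e_{n+1}$. By Proposition \ref{prop:C1}, the map $y=(X^1,\dots,X^n)$ is a $C^1$ diffeomorphism from a neighborhood of $x_0$ onto a ball $B_r\subset\R^n$. There $X=(y,u(y))$ with $u\in C^1$ and $|Du|\le1$. Put $W=\sqrt{1+|Du|^2}$. Since $\nu=(-Du,1)/W$ lies in $W^{1,2}$, we have $u\in W^{2,2}(B_r)$. Differentiating $X^{n+1}_i=Du\cdot y_i$ gives
\begin{equation}\label{eq:hgraph}
h_{ij}=W^{-1}D^2u(y_i,y_j).
\end{equation}
By \eqref{eq:gauss},
\begin{equation}\label{eq:minors}
\mi(D^2u)=\mathcal R\quad\text{almost everywhere},\qquad\text{where }\mathcal R=W^2\,(y^{-1})^*\Rm.
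\end{equation}
The tensor $\mathcal R$ involves only first derivatives of $X$, so it is continuous with a controlled modulus.

Since $x_0\in M_+$, there are $\xi,\eta\in\R^n$ with $\mathcal R(\xi,\eta,\xi,\eta)>0$ at the origin. Choose a basis $\xi_1,\dots,\xi_n$ of $\R^n$ consisting of vectors close to $\xi$, and put $\pi_j=\operatorname{span}(\xi_j,\eta)$. Let $A_j$ be the restriction of $D^2u$ to $\pi_j$. After shrinking $r$, \eqref{eq:minors} gives
\begin{equation}\label{eq:sliceMA}
\det A_j=k_j,\qquad C^{-1}\le k_j\le C\quad\text{in }B_r,
\end{equation}
where $k_j$ is a component of $\mathcal R$. On almost every plane parallel to $\pi_j$, the restriction of $u$ is in $W^{2,2}$, has Hessian $A_j$, and satisfies \eqref{eq:sliceMA} almost everywhere.

\medskip
\emph{Step 2. The $C^{1,1/2}$ estimate.}
Apply Proposition \ref{prop:MA}(i) with $p=2n$ on the planes parallel to $\pi_1$, and integrate over these planes. This bounds $A_1$ in $L^{2n}$ on a smaller ball. By Lemma \ref{lem:algebra}, $|D^2u|\le C(1+|A_1|)$. Then \eqref{eq:hgraph} and \eqref{eq:structure} bound $X$ in $W^{2,2n}\subset C^{1,1/2}$ near $x_0$. Consequently $\mathcal R$ is bounded in $C^{1/2}$ near the origin.

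\medskip
\emph{Step 3. The $C^{2,1/2}$ estimate.}
By Proposition \ref{prop:MA}(ii), on a smaller ball, $A_j$ is uniformly bounded in $C^{1/2}$ along almost every plane parallel to $\pi_j$. By Lemma \ref{lem:algebra}, $D^2u$ is almost everywhere a smooth function of $(A_j,\mathcal R)$, evaluated on a compact subset of its domain. Hence $D^2u$ is bounded, and for every $j$ and every small $s$,
\[
|D^2u(z+s\xi_j)-D^2u(z)|\le C|s|^{1/2}\qquad\text{for almost every }z\text{ near }0.
\]
The $\xi_j$ form a basis, so $u\in C^{2,1/2}$ near the origin. By \eqref{eq:hgraph} and \eqref{eq:structure}, $X$ is bounded in $C^{2,1/2}$ near $x_0$.

\medskip
\emph{Step 4. Higher regularity.}
We return to coordinates on $M$, analytic ones if $g$ is analytic, with $\Rm_{1212}(x_0)>0$. Replacing $\nu$ by $-\nu$ if necessary, $h(x_0)$ is positive definite on $\operatorname{span}(\partial_1,\partial_2)$, with controlled eigenvalues. Choose a basis of constant vector fields $Y_1,\dots,Y_n$ close to $\partial_1$. Then $h$ is uniformly positive definite on each plane $\operatorname{span}(Y_j,\partial_2)$ near $x_0$.

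Let $a$ be a unit vector with $\ip{a,\nu(x_0)}\ge1/2$, and put $w=\ip{X,a}$. Then $\nabla^2w=\ip{a,\nu}h$ and $\ip{a,\nu}^2=1-|\nabla w|^2$. By \eqref{eq:gauss}, $w$ solves the equation of Darboux type
\begin{equation}\label{eq:darboux}
\sum_{j=1}^n\mi(\nabla^2w)(Y_j,\partial_2,Y_j,\partial_2)=(1-|\nabla w|^2)\sum_{j=1}^n\Rm(Y_j,\partial_2,Y_j,\partial_2).
\end{equation}
At a covector $\zeta$, the symbol of its linearization is a sum over $j$ of positive definite quadratic forms in $(\zeta(Y_j),\zeta(\partial_2))$. So \eqref{eq:darboux} is uniformly elliptic at $w$ near $x_0$.

A $C^{2,1/2}$ solution of a smooth elliptic equation is smooth, with interior estimates of all orders, by difference quotients and Schauder theory \cite[Lemma 17.16]{GT}. It is analytic if the equation is \cite{Morrey}. The admissible vectors $a$ span $\R^{n+1}$, so the same conclusions hold for $X$.
\end{proof}

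\section{Level sets of fields of affine maps}\label{sec:slice}

This section and the next do not use Theorem \ref{thm:reg}. The following proposition replaces the completeness of rulings in the smooth theory. We use the language of integer rectifiable currents \cite{Federer}.

\begin{proposition}\label{prop:slice}
Let $M^n$ be closed, let $f:M\to\R^{n+1}$ be a $C^1$ immersion, and let $k\in\{1,2\}$ with $k<n$. Let
\[
\varphi:M\to\R^k,\qquad R:M\to\R^{m\times(n+1)},\qquad t:M\to\R^m
\]
belong to $W^{1,2}\cap L^\infty$, and put $\Theta=d\varphi_1\wedge\dots\wedge d\varphi_k$. Assume that $\Theta\in L^2$ and that, almost everywhere,
\begin{equation}\label{eq:hyp}
dR\wedge\Theta=0,\qquad(dR)f+dt=0.
\end{equation}
Then $N(x)=\bigcap_i\ker\partial_iR(x)$ satisfies $\dim N(x)>n-k$ for almost every $x$ with $\Theta(x)\ne0$.
\end{proposition}

\begin{proof}
Passing to a double cover, we may assume that $M$ is oriented. We embed $M$ smoothly in a Euclidean space and measure masses there. Put $\Psi=(\varphi,R,t)$ and $q=n-k\ge1$. By \eqref{eq:hyp}, $d\Psi\wedge\Theta=0$. So on $\{\Theta\ne0\}$ we can write $d\Psi=L\,d\varphi$, with a measurable matrix function $L$.

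\medskip
\emph{Step 1. The level sets as currents.}
A Sobolev function agrees, together with its gradient, with a $C^1$ function outside a set of arbitrarily small measure. So, up to a null set, $\{\Theta\ne0\}$ is a disjoint union $\Omega$ of Borel sets $\Omega_i$ with the following properties. On $\Omega_i$ we have $\Psi=\Psi^i$ and $d\Psi=d\Psi^i$, where $\Psi^i$ is $C^1$. Also, $\Omega_i$ lies in an oriented $C^1$ chart $(y,w)\in\R^k\times\R^q$, where $y$ consists of the first $k$ components of $\Psi^i$. Note that $L=\partial_y\Psi^i$ on $\Omega_i$.

Let $T_y$ be the current of integration over $\Omega\cap\varphi^{-1}(y)$, oriented by the coordinates $w$. By the coarea formula on each $\Omega_i$, it has finite mass for almost every $y$, and
\begin{equation}\label{eq:coarea}
\int_M\Theta\wedge\omega=\int_{\R^k}T_y(\omega)\,dy
\end{equation}
for every bounded Borel $q$-form $\omega$.

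\medskip
\emph{Step 2. For almost every $y$, the current $T_y\llcorner\Psi^{-1}(Z)$ is a cycle for every Borel set $Z$.}
The form $\Theta$ is weakly closed. Since $\Theta\in L^2$, it may be tested against $W^{1,2}$ forms. Let $\chi$ be a polynomial, let $\psi\in C_c^\infty(\R^k)$, and let $\eta$ be a smooth $(q-1)$-form. Testing against $\psi(\varphi)\chi(\Psi)\eta$, and using $d\Psi\wedge\Theta=0$ and \eqref{eq:coarea}, we get
\[
\int_{\R^k}\psi(y)\,T_y(\chi(\Psi)d\eta)\,dy=0.
\]
Let $\chi$ range over the monomials and $\eta$ over a countable $C^1$-dense set. We find that, for almost every $y$, $T_y(\chi(\Psi)d\eta)=0$ for all $\chi$ and $\eta$. Thus the compactly supported signed measure $Z\mapsto T_y(1_Z(\Psi)d\eta)$ annihilates all polynomials, and it vanishes.

\medskip
\emph{Step 3. For such $y$, the measure $\mu_y=\Psi_\#\|T_y\|$ is purely atomic.}
Let $Z_0$ be the complement of the set of atoms, and put $\mu=\mu_y(Z_0)$. For each $j\ge1$, split $Z_0$ into $j$ Borel sets of measure $\mu/j$. By Step 2, they define $j$ integral cycles of mass $\mu/j$. By the isoperimetric inequality \cite[4.2.10]{Federer}, each of them bounds a current of mass at most $C(\mu/j)^{1+1/q}$. So $T_y\llcorner\Psi^{-1}(Z_0)$ bounds a current of mass at most $C\mu^{1+1/q}j^{-1/q}$. Letting $j\to\infty$ shows that it is zero. Hence $\mu=0$.

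It follows that $T_y$ is a countable sum of nonzero cycles, on each of which $\Psi$ is constant. We call them the \emph{pieces} of $T_y$.

\medskip
\emph{Step 4. For almost every $y$, the function $L$ is almost everywhere constant on each piece.}
For two indices $i,i'$, consider the $C^1$ map
\[
(y,w,w')\longmapsto\Psi^i(y,w)-\Psi^{i'}(y,w').
\]
Its derivative vanishes almost everywhere on its zero set. So $\partial_y\Psi^i(y,w)=\partial_y\Psi^{i'}(y,w')$ almost everywhere on that set. By Fubini's theorem, for almost every $y$ we have $L(x)=L(x')$ for $\|T_y\|\otimes\|T_y\|$-almost every pair with $\Psi(x)=\Psi(x')$. This proves the claim.

\medskip
\emph{Step 5. Conclusion.}
Let $T$ be a piece of $T_y$, where $y$ is as above and \eqref{eq:hyp} holds $\|T_y\|$-almost everywhere. On $T$ we have $dR=\sum_jR^{(j)}d\varphi_j$ and $dt=\sum_jt^{(j)}d\varphi_j$, with constant $R^{(j)}$ and $t^{(j)}$. So $N=\bigcap_j\ker R^{(j)}$ is constant on $T$. By \eqref{eq:hyp}, $f$ maps $\operatorname{spt}T$ into
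\[
\{z:\ R^{(j)}z+t^{(j)}=0\ \text{ for }1\le j\le k\},
\]
which is a translate of $N$.

Suppose that $\dim N\le q$. Then $f(\operatorname{spt}T)$ lies in an affine $q$-plane $P$. Let $x$ maximize $|f|$ on the compact set $\operatorname{spt}T$. Choose a neighborhood $O'$ of $x$ that $f$ embeds properly into a ball $O$ about $f(x)$. Then $f_\#(T\llcorner O')$ is a nonzero rectifiable $q$-current without boundary in $O$, and it is supported in $P$. By the constancy theorem \cite[4.1.31]{Federer}, it is a constant multiple of $P\cap O$. Hence $P\cap O\subset f(\operatorname{spt}T)$. This contradicts the choice of $x$, because $|z|^2$ has no local maximum on $P$.

So $\dim N>q$ on every piece, for almost every $y$. The proposition now follows from \eqref{eq:coarea}.
\end{proof}

\section{Proof of rigidity}\label{sec:rigid}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Write $\nu,h$ for the normal and second fundamental form of $f$, and $\tilde\nu,\tilde h$ for those of $X$. Define $R^\pm:M\to O(n+1)$ and $t^\pm:M\to\R^{n+1}$ by
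\[
R^\pm f_j=X_j,\qquad R^\pm\nu=\pm\tilde\nu,\qquad t^\pm=X-R^\pm f.
\]
These maps do not depend on the local orientation, and $\det R^\pm=\pm1$. They belong to $W^{1,2}\cap L^\infty$ and satisfy
\begin{equation}\label{eq:fix}
(dR^\pm)f+dt^\pm=0.
\end{equation}
Put $\sigma^\pm=\tilde h\mp h$. The Christoffel symbols of $f$ and $X$ agree, so \eqref{eq:structure} gives
\begin{equation}\label{eq:dR}
(\partial_iR^\pm)f_j=\sigma^\pm_{ij}\tilde\nu,\qquad(\partial_iR^\pm)\nu=\mp(\sigma^\pm)_i^kX_k.
\end{equation}
We regard symmetric forms as maps from vectors to covectors. By \eqref{eq:dR}, the entries of $dR^\pm$ span the image of $\sigma^\pm$, and they are combinations of the covectors $\sigma^\pm(\partial_j)$ with bounded coefficients. Moreover,
\begin{equation}\label{eq:kernel}
\bigcap_i\ker\partial_iR^\pm=df(\ker\sigma^\pm)\qquad\text{wherever }\sigma^\pm\ne0.
\end{equation}

\medskip
\emph{Step 1. The mixed minors.}
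By Lemma \ref{lem:gauss}, $\tilde h\xi\wedge\tilde h\eta=h\xi\wedge h\eta$ for all vectors $\xi,\eta$, at almost every point. Hence
\begin{equation}\label{eq:mixed}
\sigma^+\xi\wedge\sigma^-\eta=\tilde h\xi\wedge h\eta+\tilde h\eta\wedge h\xi.
\end{equation}
The right side is symmetric in $\xi,\eta$. It also lies in $L^2$, because $h$ is bounded.

Consider a point where the form \eqref{eq:mixed} is nonzero. By symmetry, there is $\xi$ with $\sigma^+\xi\wedge\sigma^-\xi\ne0$. Wedging the identity
\[
\sigma^+\xi\wedge\sigma^-\eta=\sigma^+\eta\wedge\sigma^-\xi
\]
with $\sigma^+\xi$ and with $\sigma^-\xi$, we see that $\sigma^\pm\eta\in\operatorname{span}(\sigma^+\xi,\sigma^-\xi)$ for every $\eta$. So the images of $\sigma^+$ and $\sigma^-$ together span a plane, and
\begin{equation}\label{eq:nullity}
\dim(\ker\sigma^+\cap\ker\sigma^-)=n-2.
\end{equation}

\medskip
\emph{Step 2. Proof of \textup{(i)}.}
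Let $a$ be an entry of $R^+$ and $b$ an entry of $R^-$. By Step 1, $\Theta=da\wedge db$ lies in $L^2$, and $dR^\pm\wedge\Theta=0$ almost everywhere. Apply Proposition \ref{prop:slice} with $k=2$ and $\varphi=(a,b)$, where $R$ and $t$ are obtained by stacking $R^\pm$ and $t^\pm$. By \eqref{eq:kernel} and \eqref{eq:nullity}, $\dim N=n-2$ wherever $\Theta\ne0$. Therefore $\Theta=0$ almost everywhere.

As $b$ was arbitrary, $dR^-\wedge da=0$. Apply Proposition \ref{prop:slice} again, now with $k=1$, $\varphi=a$ and $(R,t)=(R^-,t^-)$. By \eqref{eq:kernel}, $\dim N\le n-1$ wherever $\sigma^-\ne0$. So $\sigma^-=0$ almost everywhere on $\{da\ne0\}$. As $a$ was arbitrary, at almost every point either $\sigma^+=0$ or $\sigma^-=0$. This says that $\tilde h=\varepsilon h$. By \eqref{eq:structure}, $X\in C^{1,1}$.

\medskip
\emph{Step 3. Proof of \textup{(ii)}.}
The reflection $S=I-2\nu\otimes\nu$ is of class $C^1$, and $R^+=R^-S$. Let $\vartheta$ be the indicator function of $\{\varepsilon=-1\}$. We have $dR^+=0$ where $\vartheta=0$, and $dR^-=0$ where $\vartheta=1$. Hence
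\[
\vartheta\,dS=(R^-)^TdR^+,\qquad d(\vartheta\,dS)=(dR^-)^T\wedge dR^+=0.
\]
The rank of $dS$ equals that of $h$. So near a point of $U$, two entries $s_1,s_2$ of $S$ are part of a $C^1$ coordinate system. The closed form $\vartheta\,ds_1$ is locally the differential of a Lipschitz function, which can depend only on $s_1$. So $\vartheta$ depends only on $s_1$. In the same way it depends only on $s_2$, and therefore it is locally constant on $U$.

On a component of $U$ with sign $\pm$, the map $R^\pm$ is constant, and so is $t^\pm$ by \eqref{eq:fix}. Since $X=R^\pm f+t^\pm$, this proves (ii).

\medskip
\emph{Step 4. Proof of \textup{(iii)}.}
After composing $X$ with a reflection, we may assume that $\varepsilon=1$ on $U$. Then $\sigma^+=0$ on $U$. Outside $U$, $\sigma^+$ equals $0$ or $-2h$. So $\sigma^+$ has rank at most one almost everywhere, and $dR^+\wedge da=0$ for each entry $a$ of $R^+$. Apply Proposition \ref{prop:slice} with $k=1$, $\varphi=a$ and $(R,t)=(R^+,t^+)$. By \eqref{eq:kernel}, $\dim N=n-1$ wherever $da\ne0$. Hence $da=0$. So $R^+$ and $t^+$ are constant on $M$.

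\medskip
\emph{Step 5. Proof of \textup{(iv)}.}
Let $X^s$ be such a path, and let $U_0$ be a component of $U$. By (ii), $X^s=E_s\circ f$ on $U_0$, where $E_s$ is a Euclidean isometry whose linear part has determinant $\varepsilon_s$. The set $f(U_0)$ is not contained in a hyperplane, so $E_s$ is unique and depends continuously on $s$. Hence $\varepsilon_s=\varepsilon_0=1$ on $U_0$. This holds for every component, and (iii) applies to each $X^s$.
\end{proof}

\end{document}
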